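\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\diam}{\operatorname{diam}}

\title[Drainage networks with branching and crossing]{On the convergence of drainage networks with branching and crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Drainage Network with branching is a system of branching-coalescing random walks that are dependent before they meet. Santos, Valle and Zuazn\'abar showed that its diffusive limit points contain a Brownian Net, and Ravishankar and Saha recently proved convergence. We consider any weakly branching network on $\Z^2$ made of IID spatially stationary layers, in which distant steps are asymptotically independent and any two paths can coalesce. Paths may cross, no mixing rate is required, and a branching may create any finite number of paths. We prove that such a network converges to a Brownian Net if and only if its steps are centered with finite variance, its branchings have finite mean width, and it has no macroscopic edges. This covers drainage networks with crossing paths and drainage networks in dependent environments. For independent walks it gives the exact tail condition for convergence to the Brownian Net, and also to the Brownian Web.
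\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the diffusive limit of branching-coalescing random walks that start from every point of $\Z\times\Z$, depend on each other at arbitrary distances, and may jump over each other. Without branching, the expected limit is the Brownian Web, which originates in the work of Arratia \cite{a} and of T\'oth and Werner \cite{tw}, and was constructed as a random compact set of paths by Fontes, Isopi, Newman and Ravishankar \cite{finr}. For independent walks with a general step $\zeta$, convergence to the Web was proved by Newman, Ravishankar and Sun \cite{nrs}, and then by Belhaouari, Mountford, Sun and Valle \cite{bmsv} under a moment of order $3+\eta$. The latter paper also shows that tightness fails if $E[|\zeta|^3/\log^\beta(2+|\zeta|)]=\infty$ for some $\beta>1$.

The Drainage Network of Gangopadhyay, Roy and Sarkar \cite{grs} is a basic example with dependence. Sites of $\Z^2$ are open independently with probability $p$, and each site is joined to a nearest open site of the next row. Coletti, Dias and Fontes \cite{cfd} proved that it converges to the Brownian Web. Coletti and Valle \cite{cv} did the same for a version in which a site may choose a more distant open site, so that paths cross.

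Weak branching leads to the Brownian Net of Sun and Swart \cite{ss}, see also \cite{nrsc,survey}. Convergence to the Net was proved for simple random walks in \cite{ss}, and for a spatial $\Lambda$-Fleming-Viot process by Etheridge, Freeman and Straulino \cite{efs}. Both systems are non-crossing. The first crossing example is due to Sun, Swart and Yu \cite{ssy}, who treat independent walks with binary branching and a moment of order $3+\eta$. Their proof uses an auxiliary system with an explicit product invariant law, and they leave general non-binary branching open.

Santos, Valle and Zuazn\'abar \cite{svz} let the Drainage Network branch, with probability of order $1/n$, at sites that have two nearest open sites. They proved that the rescaled network is tight and that each limit point contains a Brownian Net, and they conjectured convergence. Ravishankar and Saha \cite{rs} have proved this conjecture, together with convergence to the Web when the branching probability is $o(1/n)$, by a detailed study of the non-crossing dual paths. The authors of \cite{svz} also expressed a broader expectation: asymptotic independence and suitable moments should be enough for convergence to the Net.

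We prove this for all networks made of IID stationary layers in which paths can coalesce, and we find conditions that are necessary as well as sufficient (Theorem \ref{thm:main}). The convergence of the network to the Net proved in \cite{rs} and in \cite{ssy} are special cases. To our knowledge, the following consequences are new.
\begin{itemize}
\item The Drainage Network with branching, built on any stationary mixing rows, converges to the Net if and only if the distance to the nearest open site has a finite second moment.
\item The crossing network of \cite{cv}, with branching, converges to the Net under exact tail conditions. Here dependence, crossing and branching are all present.
\item For independent walks, with binary or non-binary branching, the exact condition on the tail of the step is $P(|\zeta|>\ell)=o(\ell^{-3})$. Without branching, this closes the gap left in \cite{bmsv}.
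\end{itemize}

The proof uses no discrete dual and no invariant measure. We expand in the last branching that produces a new particle, an idea related to the relevant branching points of \cite{ssy}. The expansion bounds the density of particles and gives the mean position of the rightmost descendant of a site. This position does not follow a path of the network, but it converges to a right-most path of the Net. A related invariance principle for biased voter interfaces is proved in \cite{ssy2}. As in \cite{nrs}, crossing is handled through the local finiteness of the set of particles of positive age. As in \cite{bmsv,ssy}, tightness comes from a multiscale argument that uses the decay of the density. Ours squares a crossing probability at each scale, and this is what removes the extra moments. The identification of the limit rests on the wedge characterization and the steering argument of \cite{ss}.

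Section \ref{sec:net} recalls the Brownian Web and Net. Section \ref{sec:model} defines the networks and states the results. Section \ref{sec:coal} contains the estimates on coalescence, density and drift. Section \ref{sec:tight} deals with tightness, and Section \ref{sec:fdd} with finite-dimensional distributions. The proofs are completed in Section \ref{sec:proof}, and the appendix contains a martingale characterization used in Section \ref{sec:fdd}.

\section{Brownian Web and Brownian Net}\label{sec:net}

\subsection{The space of compact sets of paths}
We use the setting of \cite[Section 1.2]{ss}. A path $\pi$ has a starting time $\sigma_\pi\in[-\infty,\infty]$ and is a continuous $[-\infty,\infty]$-valued function from that time on. In the space $\Pi$ of paths, convergence means convergence of the starting times and locally uniform convergence of $\tanh\pi(\cdot\vee\sigma_\pi)$. The compact subsets of $\Pi$, with the Hausdorff metric, form a Polish space $\mathcal H$. We call a sequence of random closed sets $\cX_n\subset\Pi$ \emph{tight} if they are a.s.\ compact and their laws on $\mathcal H$ are tight. By the Arzel\`a-Ascoli theorem, a sequence of a.s.\ compact sets is tight if and only if, for all $T,\eta>0$,
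\begin{equation}\label{eq:AA}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}P\Big(\sup_{\pi\in\cX_n}\ \sup_{\substack{s,t\in[-T,T],\ s,t\ge\sigma_\pi\\ |t-s|\le\delta}}|\tanh\pi(t)-\tanh\pi(s)|>\eta\Big)=0.
\end{equation}

\subsection{The construction of the Brownian Net}
Fix $\lambda>0$ and $b_-,b_+\ge0$. Left-right coalescing Brownian motions \cite[Section 2.2]{ss} consist of l-paths with drift $-b_-$ and r-paths with drift $b_+$, all with diffusion coefficient $\lambda^2$. Paths move independently while apart, and paths of the same type coalesce. An l-path and an r-path form a strong Markov process, the unique weak solution of
\begin{equation}\label{eq:lr}
\begin{aligned}
dl&=1_{\{l\ne r\}}\,dB^l+1_{\{l=r\}}\,dB^s-b_-\,dt,\\
dr&=1_{\{l\ne r\}}\,dB^r+1_{\{l=r\}}\,dB^s+b_+\,dt,
\end{aligned}
\end{equation}
with $l\le r$ from their first meeting on. Here $B^l,B^r,B^s$ are independent Brownian motions with diffusion coefficient $\lambda^2$.

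Let $(l_z,r_z)_{z\in\Q^2}$ be such a system. The closures $\cW^l$ and $\cW^r$ of the two families form the left-right Brownian Web, which determines the Brownian Net $\cN=\cN_{\lambda;b_-,b_+}$. If $b_-=b_+=0$, then $\cN=\cW^l=\cW^r$ is the Brownian Web, and we count it as a Net. Otherwise $\cN$ is the image of the standard Net under a scaling and a shear $(x,t)\mapsto(x+ct,t)$. We need the following facts from \cite[Theorems 1.2, 1.3, 1.5, 1.9, 1.10 and (1.22)]{ss}.

\begin{itemize}
\item[(N1)] The webs have duals $\widehat\cW^l,\widehat\cW^r$, made of backward paths, with unique paths $\hat l_z,\hat r_z$ from each $z\in\Q^2$. Paths of $\widehat\cW^r$ cross neither each other nor paths of $\cW^r$, and likewise for $l$. Rotated by $180^\circ$, the pair $(\widehat\cW^l,\widehat\cW^r)$ has the law of $(\cW^l,\cW^r)$.
\item[(N2)] $\cN$ is the closure of the set $\cN^\circ$ of paths obtained by hopping finitely often, at crossing times, among the $l_z$ and $r_z$, $z\in\Q^2$. In particular, if $\pi\in\cN^\circ$ and $u>\sigma_\pi$, then $\pi(u)$ equals $l_z(u)$ or $r_z(u)$ for some $z\in\Q^2$ with time coordinate less than $u$.
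\item[(N3)] Let $\hat r\in\widehat\cW^r$ and $\hat l\in\widehat\cW^l$ satisfy $\hat r(t_0)<\hat l(t_0)$ at the smaller $t_0$ of their starting times, and let $T=\sup\{u<t_0:\hat r(u)=\hat l(u)\}$. Their wedge is $\Psi=\{(x,u):T<u<t_0,\ \hat r(u)<x<\hat l(u)\}$. A path $\pi$ belongs to $\cN$ if and only if there is no wedge $\Psi$ and no $\sigma_\pi<s<t$ with $(\pi(s),s)\notin\overline\Psi$ and $(\pi(t),t)\in\Psi$.
\end{itemize}
We will use (N3) in the following form.

\begin{lemma}\label{lem:wedge}
Almost surely, $\pi\in\Pi$ belongs to $\cN$ if and only if, for all rationals $t>\sigma_\pi$ and $x<\pi(t)<x'$,
\begin{equation}\label{eq:W}
\hat r_{(x,t)}\le\pi\le\hat l_{(x',t)}\quad\text{and}\quad\hat r_{(x,t)}<\hat l_{(x',t)}\qquad\text{on }(\sigma_\pi,t].
\end{equation}
\end{lemma}

\begin{proof}
If $x<\pi(t)<x'$, then $\pi$ is in the wedge of $\hat r_{(x,t)}$ and $\hat l_{(x',t)}$ just before time $t$. If $\pi\in\cN$, it is in the closure of this wedge throughout $(\sigma_\pi,t)$, which gives \eqref{eq:W}.

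Conversely, assume \eqref{eq:W}. Let $\sigma_\pi<s<t$ and let $(\pi(t),t)$ lie in the wedge $\Psi$ of $\hat r$ and $\hat l$. As $\Psi$ is open, we may take $t$ rational. Choose rationals $\hat r(t)<x<\pi(t)<x'<\hat l(t)$. By (N1), $\hat r\le\hat r_{(x,t)}$ and $\hat l_{(x',t)}\le\hat l$. So $\hat r<\hat l$ and $\hat r\le\pi\le\hat l$ on $(\sigma_\pi,t]$, and $(\pi(s),s)\in\overline\Psi$.
\end{proof}

\section{Networks with branching and crossing}\label{sec:model}

\subsection{Model description and main result}
A \emph{layer} is a pair $(f,F)$, where $f:\Z\to\Z$ is a random map, $F(x)$ is a random finite subset of $\Z$ containing $f(x)$, and $(f(x)-x,F(x)-x)_{x\in\Z}$ is stationary. Write $\zeta_x=f(x)-x$ and $\zeta=\zeta_0$. Let $(f_t,F_t)$, $t\in\Z$, be IID copies of $(f,F)$. Independently, let $U(x,t)$ be IID uniform variables on $[0,1]$. Given the branching parameter $\epsilon$, call $(x,t)$ \emph{marked} if $U(x,t)\le\epsilon$.

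We draw an edge from each $(x,t)$ to $(f_t(x),t+1)$. If $(x,t)$ is marked, we draw edges to $(y,t+1)$ for all $y\in F_t(x)$. Paths start at any site, follow edges and are linearly interpolated. The \emph{basic path} from $(x,s)$ is $t\mapsto\Phi_{s,t}(x)$, where $\Phi_{s,t}=f_{t-1}\circ\dots\circ f_s$. Given a sequence $(\epsilon_n)$, let $\cX_n$ be the closure in $\Pi$ of the set of all paths for $\epsilon=\epsilon_n$, rescaled by $(x,t)\mapsto(x/n,t/n^2)$.

The two structural assumptions are the following.
\begin{itemize}
\item[(A1)] As $d\to\infty$, $(\zeta_0,\zeta_d)$ converges in law to a pair of independent variables.
\item[(A2)] For each $d\in\Z$ there is $t$ with $P(\Phi_{0,t}(0)=\Phi_{0,t}(d))>0$.
\end{itemize}
An edge \emph{jumps over} $[a,a']$ if one of its endpoints has position at most $a$ and the other at least $a'$. Let $J_\epsilon(\ell)$ be the probability that some edge between times $0$ and $1$ jumps over $[0,\ell]$. Consider the conditions
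\begin{itemize}
\item[(M)] $E\zeta=0$, \ $\lambda^2:=E\zeta^2<\infty$ \ and \ $E\diam F(0)<\infty$;
\item[(J)] $\ell^2J_{1/\ell}(\ell)\to0$ as $\ell\to\infty$.
\end{itemize}
Condition (J) says that a diffusive box is unlikely to contain an edge of length comparable to its width. Under (A1), (A2) and (M), we show in Section \ref{sec:coal} that the limits
\begin{equation}\label{eq:gamma}
\gamma_+=\lim_{u\to\infty}E\max\Phi_{1,u}(F_0(0)),\qquad\gamma_-=-\lim_{u\to\infty}E\min\Phi_{1,u}(F_0(0))
\end{equation}
exist in $[0,\infty)$. They satisfy $\gamma_++\gamma_-\ge E\diam F(0)$.

\begin{theorem}\label{thm:main}
Assume (A1) and (A2). If $n\epsilon_n\to\fb\in(0,\infty)$, the following are equivalent:
\begin{itemize}
\item[(a)] $(\cX_n)$ is tight;
\item[(b)] conditions (M) and (J) hold;
\item[(c)] $\cX_n$ converges in distribution in $\mathcal H$ to a Brownian Net.
\end{itemize}
In that case the limit is $\cN_{\lambda;b_-,b_+}$ with $b_\pm=\fb\gamma_\pm$.

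If $n\epsilon_n\to0$ and (b) holds, then $\cX_n$ converges to the Brownian Web with diffusion coefficient $\lambda^2$. If $n\epsilon_n\to\infty$ and $P(|F(0)|>1)>0$, then $(\cX_n)$ is not tight.
\end{theorem}

\begin{remark}
Neither structural assumption can simply be dropped. If a common random shift is added to all steps of a layer, distant paths stay correlated. If all edges have even length, the network splits into two networks that never meet. We do not treat layers that are dependent in time, or whose law varies with $n$.
\end{remark}

\subsection{Examples}
In the three corollaries below, $n\epsilon_n\to\fb\in(0,\infty)$.

\begin{corollary}[Drainage Network in a dependent environment]\label{cor:dnb}
Let the rows of open sites be IID copies of a stationary mixing $\{0,1\}$-valued sequence with density in $(0,1)$. Let $F(x)$ be the set of open sites of the next row nearest to $x$, and choose $f(x)$ uniformly from $F(x)$, independently for each $x$. Let $\varrho=|\zeta|$ be the distance to the nearest open site. Then $\cX_n$ converges to a Brownian Net if and only if $E\varrho^2<\infty$. In that case $\lambda^2=E\varrho^2$ and $b_\pm=\fb\,E[\varrho;\,|F(0)|=2]$.
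\end{corollary}

For Bernoulli rows, $b_\pm=\fb\sum_{k\ge1}kp^2(1-p)^{2k-1}=\fb(1-p)/(2-p)^2$, which is the limit conjectured in \cite{svz} and obtained in \cite{rs}. In those papers paths start only at open sites. By \eqref{eq:AA} this does not change the limit, since every path is at an open site after one step.

\begin{corollary}[Drainage Network with crossing]\label{cor:cross}
Let sites be open independently with probability $p\in(0,1)$. Attach to the sites IID pairs $(k,\mathcal K)$, where $\mathcal K$ is a finite set of positive integers containing $k$. Each site $x$ ranks the open sites of the next row by distance, breaking ties with independent fair coins. Let $f(x)$ be the site of rank $k$, and $F(x)$ the set of sites with rank in $\mathcal K$. Then $\cX_n$ converges to a Brownian Net if and only if
\[
P(k>\ell)=o(\ell^{-3})\quad\text{and}\quad P(\max\mathcal K>\ell)=o(\ell^{-2}).
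\]
\end{corollary}

\begin{corollary}[Independent walks]\label{cor:iid}
Let $(f(x)-x,F(x)-x)$, $x\in\Z$, be IID, and suppose that the differences of points in the support of $\zeta$ generate $\Z$. Then $\cX_n$ converges to a Brownian Net if and only if $E\zeta=0$ and
\begin{equation}\label{eq:tails}
P(|\zeta|>\ell)=o(\ell^{-3}),\qquad P\Big(\max_{y\in F(0)}|y|>\ell\Big)=o(\ell^{-2}).
\end{equation}
In particular, coalescing walks with such a step converge to the Brownian Web if and only if $E\zeta=0$ and $P(|\zeta|>\ell)=o(\ell^{-3})$.
\end{corollary}

\subsection{Notation}
Let $\xi_{s,t}(A)$ be the set of positions at time $t$ of paths starting in $A\times\{s\}$. The \emph{fronts} from $(x,s)$ are
\[
R_{s,t}(x)=\max\xi_{s,t}(\{x\}),\qquad L_{s,t}(x)=\min\xi_{s,t}(\{x\}).
\]
Let $\cF_t$ be generated by the layers and marks at times less than $t$. Constants $C$ depend only on the law of $(f,F)$, and on any parameters shown as subscripts.

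Except in Sections \ref{sec:nec} and \ref{sec:end}, we assume (A1), (A2), (M), (J) and $n\epsilon_n\to\fb\in[0,\infty)$. Note that (A2) forces $\lambda>0$. Reflecting space preserves all assumptions and exchanges left and right, so we usually state only the right-hand version of an estimate.

\section{Estimates for coalescence times, density and drift}\label{sec:coal}

\subsection{Two and three basic paths}
Bounds of order $|d|/\sqrt t$ on coalescence times are standard in this subject, see \cite{nrs,cfd,cv,cssc}. We need one that allows crossing and dependence and uses only two moments.

\begin{lemma}\label{lem:two}
Let $D_t=\Phi_{0,t}(d)-\Phi_{0,t}(0)$ and $\tau=\inf\{t:D_t=0\}$. There is a nondecreasing function $m$, with $m(\ell)=o(\ell)$ as $\ell\to\infty$, such that for all $d\neq0$ and $t\ge1$,
\[
E|D_t|\le|d|+m(|d|)\le C|d|,\qquad tP(\tau>t)\le E[\tau\wedge t]\le C|d|\sqrt t.
\]
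In particular $E D_t^-\le m(d)$ for $d>0$.
\end{lemma}

\begin{proof}
The process $D$ is a Markov chain and a martingale, and it is absorbed at $0$. Its increment from $y$ is distributed as $\Delta_y=\zeta_y-\zeta_0$. The family $(\Delta_y^2)$ is uniformly integrable, so (A1) gives
\begin{equation}\label{eq:cov}
c(y):=E[\zeta_0\zeta_y]\to0\qquad\text{as }|y|\to\infty,
\end{equation}
and also $\liminf_{|y|\to\infty}E|\Delta_y|>0$. By (A2), no $\Delta_y$ with $y\ne0$ vanishes a.s. Hence $c_1=\inf_{y\ne0}E|\Delta_y|>0$.

Put $G_t(y)=\sum_{s<t}P(D_s=y)$ and $m_t=E|D_t|-|d|$. The compensator of the submartingale $|D_s-y|$ grows by $E|\Delta_y|$ at each visit to $y$. So for $y\neq0$,
\begin{equation}\label{eq:green}
c_1G_t(y)\le E|D_t-y|-|d-y|\le m_t+2\min(|d|,|y|).
\end{equation}
On the other hand $m_t=\sum_{y\ne0}G_t(y)e(y)$, where
\[
e(y)=E|y+\Delta_y|-|y|\le2E(|\Delta_y|-|y|)^+\le4E(|\zeta|-|y|/2)^+.
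\]
Since $E\zeta^2<\infty$, $e$ is summable. Choose $K$ with $\sum_{|y|>K}e(y)\le c_1/2$. By (A2) every $y\ne0$ is transient, so $G_t(y)\le C$ for $0<|y|\le K$, uniformly in $d$ and $t$. Using \eqref{eq:green} for $|y|>K$, we get
\[
m_t\le C+\frac{m_t}{2}+C\sum_y\min(|d|,|y|)\,e(y).
\]
The last sum is nondecreasing in $|d|$ and is $o(|d|)$ by dominated convergence. This proves the first bound. Now \eqref{eq:green} gives $G_t(y)\le C|d|$, and therefore
\[
E[\tau\wedge t]=\sum_{s<t}P(D_s\ne0)\le\sum_{0<|y|\le\sqrt t}G_t(y)+\sum_{s<t}\frac{E|D_s|}{\sqrt t}\le C|d|\sqrt t.\qedhere
\]
\end{proof}

Let $B\subset\Z$ be finite and nonempty. Summing over the pairs of neighbouring sites between $\min B$ and $\max B$, we obtain for $t\ge0$
\begin{equation}\label{eq:set}
E|\Phi_{0,t}(B)|-1\le\frac{C\diam B}{\sqrt{t+1}},\qquad E\diam\Phi_{0,t}(B)\le C\diam B.
\end{equation}
For $u\ge1$ let $H_u=\max\Phi_{1,u}(F_0(0))$ and $\gamma_+(u)=EH_u=E[H_u-\Phi_{0,u}(0)]$. This is nonnegative, bounded by \eqref{eq:set}, and nondecreasing because a maximum of martingales is a submartingale. So the limits \eqref{eq:gamma} exist.

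The next lemma will show that a branching well behind the front does not help the front.

\begin{lemma}\label{lem:three}
For $d\ge0$ let
\[
\psi(d)=\sup_{u\ge1}E\big[(H_u-\Phi_{0,u}(0))\wedge(H_u-\Phi_{0,u}(d))^+\big].
\]
Then $\psi\le\gamma_+$, and $\psi(d)\to0$ as $d\to\infty$.
\end{lemma}

\begin{proof}
The first claim is clear. Let $X,Y,Z$ be the basic paths from $x,y,z$ at time $0$, and set
\[
\chi(x,y,z)=\sup_{u\ge0}E\big[(Y_u-X_u)^+\wedge(Y_u-Z_u)^+\big].
\]
Conditioning on the first layer and using \eqref{eq:set},
\[
\psi(d)\le E\Big[\big(C\diam F(0)\big)\wedge\sum_{y\in F(0)}\chi(f(0),y,f(d))\Big].
\]
Since $f(d)\to\infty$ in probability, it suffices to prove that $\chi(x,y,z)\to0$ as $z\to\infty$, for fixed $x\ne y$.

Write $D=Y-X$, $V=Z-Y$ and $h=z-y$, and let $\tau$ be the hitting time of $0$ by $D$. Fix $\delta>0$ and $u\ge0$. Put $v=\lceil\delta h^2\rceil$, $w=u\wedge v$ and $B=\{|V_w-h|\le h/2\}$. We bound $E[D_u^+\wedge V_u^-]$ separately on $B$ and on $B^c$.

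On $B$ the integrand vanishes unless $u>v$ and $\tau>v$. By the Markov property at time $v$ and Lemma \ref{lem:two}, the contribution of $B$ is at most
\[
m(2h)P(\tau>v)\le C_{x,y}\,m(2h)/\sqrt v,
\]
which tends to $0$ as $h\to\infty$.

The contribution of $B^c$ is at most $CE[|D_w|;B^c]$. The martingales $D$ and $V$ have increments of conditional variance at most $4\lambda^2$. By the Cauchy-Schwarz inequality,
\[
E[|D_w|;B^c]\le\frac2hE\big[|D_{w\wedge\tau}|\,|V_{w\wedge\tau}-h|\big]\le\frac2h\big((y-x)^2+4\lambda^2E[\tau\wedge v]\big)\le\frac{C_{x,y}\sqrt v}{h}.
\]
Both bounds are uniform in $u$. Hence $\limsup_{z\to\infty}\chi(x,y,z)\le C_{x,y}\sqrt\delta$, and $\delta$ is arbitrary.
\end{proof}

\subsection{The number of particles}
Fix $A\subset\Z$ and write $\xi_s=\xi_{0,s}(A)$. For $s<T$, let
\[
\Gamma_{s,T}(x)=\Phi_{s+1,T}(F_s(x))\setminus\{\Phi_{s,T}(x)\}
\]
be the set of new particles at time $T$ created by a branching at $(x,s)$. By \eqref{eq:set} and (M), $E|\Gamma_{s,T}(x)|\le C/\sqrt{T-s}$. The estimates of this section come from the identity
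\begin{equation}\label{eq:exp}
\Phi_{s+1,T}(\xi_{s+1})=\Phi_{s,T}(\xi_s)\cup\bigcup_{x\in\xi_s,\ (x,s)\text{ marked}}\Gamma_{s,T}(x).
\end{equation}
As $s$ goes from $0$ to $T$, the set $\Phi_{s,T}(\xi_s)$ increases from $\Phi_{0,T}(A)$ to $\xi_T$. In \eqref{eq:exp}, the set $\xi_s$, the marks at time $s$, and the layers from time $s$ on are independent.

\begin{lemma}\label{lem:dens}
Let $\epsilon\in[0,1]$ and $T\ge1$.
\begin{itemize}
\item[(a)] If $A$ is finite, then $N_T:=E|\xi_T|\le2|A|e^{C\epsilon^2T}$. If moreover $\epsilon^2T\le K$ and $0\le s\le T$, then
\begin{equation}\label{eq:N}
N_T\le E|\Phi_{s,T}(\xi_s)|+C_K|A|\,\epsilon\sqrt{T-s}.
\end{equation}
\item[(b)] $\rho_T:=P(0\in\xi_{0,T}(\Z))\le C(T^{-1/2}+\epsilon)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume $\epsilon>0$. By \eqref{eq:exp},
\[
N_T\le E|\Phi_{s,T}(\xi_s)|+C\epsilon\sum_{s\le j<T}\frac{N_j}{\sqrt{T-j}}.
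\]
If $C'$ is large, then $C\epsilon\sum_{u\ge1}u^{-1/2}e^{-C'\epsilon^2u}\le1/2$ for all $\epsilon$. Taking $s=0$, induction on $T$ gives $N_T\le2|A|e^{C'\epsilon^2T}$. Inserting this in the display gives \eqref{eq:N}.

(b) We first treat basic paths by translation invariance, as in \cite{nrs}. The set $\Phi_{0,T}^{-1}(0)$ has mean size $1$, so it has a largest element whenever it is nonempty. Hence
\[
P(0\in\Phi_{0,T}(\Z))\le\sum_xP\big(\Phi_{0,T}(x)=0\ne\Phi_{0,T}(x+1)\big)=P\big(\Phi_{0,T}(0)\ne\Phi_{0,T}(1)\big).
\]
Similarly $\sum_xP(0\in\Gamma_{j,T}(x))=E|\Gamma_{j,T}(0)|$. So \eqref{eq:exp} and Lemma \ref{lem:two} give, with some $C_1\ge1$,
\[
\rho_T\le\frac{C_1}{\sqrt{T+1}}+C_1\epsilon\sum_{j<T}\frac{\rho_j}{\sqrt{T-j}}.
\]
Since $\sum_{0\le j<T}((j+1)(T-j))^{-1/2}\le4$, induction gives $\rho_T\le2C_1/\sqrt{T+1}$ as long as $8C_1\epsilon\sqrt{T+1}\le1$. For larger $T$, use that $\rho_T$ is nonincreasing.
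\end{proof}

\subsection{The drift of the front}
Let $A$ be finite and nonempty, and put
\[
I_s=\max\Phi_{s+1,T}(\xi_{s+1})-\max\Phi_{s,T}(\xi_s).
\]
If $I_s>0$, the first maximum is attained by a new particle created at a marked $x\in\xi_s$. The second maximum is at least $\Phi_{s,T}(x)$ and at least $\Phi_{s,T}(\max\xi_s)$. Hence $EI_s\le\epsilon E\sum_{x\in\xi_s}\psi(\max\xi_s-x)$. Summing over $s$,
\begin{equation}\label{eq:tel}
E\big[\max\xi_T-\max\Phi_{0,T}(A)\big]\le\epsilon\sum_{s<T}E\sum_{x\in\xi_s}\psi(\max\xi_s-x).
\end{equation}
In particular, by Lemma \ref{lem:dens}(a),
\begin{equation}\label{eq:crude}
E[R_{0,T}(0)-\Phi_{0,T}(0)]\le C\epsilon T\qquad\text{if }\epsilon^2T\le1.
\end{equation}

For a lower bound, fix an integer $v\ge1$ and look at the sites $(\Phi_{0,j}(0),j)$, $0\le j<v$. If exactly one of them is marked, say the $j$-th, put
\[
\kappa=\max\Phi_{j+1,v}\big(F_j(\Phi_{0,j}(0))\big)-\Phi_{0,v}(0).
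\]
Otherwise put $\kappa=0$. Then
\begin{equation}\label{eq:block}
R_{0,v}(0)\ge\Phi_{0,v}(0)+\kappa.
\end{equation}
The variable $\kappa$ is distributed as the product of a Bernoulli variable of mean $v\epsilon(1-\epsilon)^{v-1}$ and an independent nonnegative variable. The law of the latter does not depend on $\epsilon$, and its mean is $\bar\gamma(v)=v^{-1}\sum_{u=1}^v\gamma_+(u)$. Note that $\bar\gamma(v)\to\gamma_+$.

\begin{proposition}\label{prop:drift}
Let $\epsilon=\epsilon_n$ and $K>0$. Uniformly in $T\le Kn^2$ and $0\le y-x\le Kn$,
\[
ER_{0,T}(0)=\gamma_+\epsilon_nT+o(n),\qquad E\big(R_{0,T}(x)-R_{0,T}(y)\big)^+=o(n).
\]
\end{proposition}

\begin{proof}
Let $1\le|A|\le2$, so that $N_s$ is bounded for $s=O(n^2)$. Fix $h\ge1$, and let $\theta_s$ be the mean number of $x\in\xi_s$ with $0<\max\xi_s-x\le h$. Choose $v$, depending only on $h$, such that two basic paths at distance at most $h$ coalesce within $v$ steps with probability at least $1/2$. Then $E|\Phi_{s,s+v}(\xi_s)|\le N_s-\theta_s/2$, and \eqref{eq:N} gives
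\[
\theta_s\le2(N_s-N_{s+v})+O(\epsilon_n\sqrt v).
\]
The sum over $s<T$ telescopes, so $\sum_{s<T}\theta_s=O(n)$ for fixed $h$. The right-hand side of \eqref{eq:tel} is therefore at most
\[
\epsilon_n\sum_{s<T}\Big(\gamma_++\gamma_+\theta_s+N_s\sup_{d>h}\psi(d)\Big)\le\gamma_+\epsilon_nT+O(1)+C'n\sup_{d>h}\psi(d),
\]
where $C'$ does not depend on $h$. By Lemma \ref{lem:three},
\begin{equation}\label{eq:upper}
E\max\xi_{0,T}(A)\le E\max\Phi_{0,T}(A)+\gamma_+\epsilon_nT+o(n).
\end{equation}

Now take any fixed $v$, restart from the front every $v$ steps, and apply \eqref{eq:block}. This gives $ER_{0,T}(0)\ge\lfloor T/v\rfloor E\kappa=\bar\gamma(v)\epsilon_nT-O(1)$. Letting $v\to\infty$ and using \eqref{eq:upper} with $A=\{0\}$, we get the first claim.

For the second claim, take $A=\{x,y\}$ and note that
\[
(R_{0,T}(x)-R_{0,T}(y))^+=\max\xi_{0,T}(A)-R_{0,T}(y).
\]
By Lemma \ref{lem:two}, $E\max\Phi_{0,T}(A)\le y+m(y-x)=y+o(n)$. It remains to subtract the first claim from \eqref{eq:upper}.
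\end{proof}

\section{Tightness}\label{sec:tight}

The function $J_\epsilon(\ell)$ is nonincreasing in $\ell$ and nondecreasing in $\epsilon$. Splitting $[0,\epsilon]$ into $k$ equal intervals for the variables $U(x,0)$ shows that
\begin{equation}\label{eq:sub}
J_\epsilon(\ell)\le kJ_{\epsilon'}(\ell)\qquad\text{whenever }\epsilon\le k\epsilon',\ k\in\mathbb N.
\end{equation}
So (J) implies $n^2J_{\epsilon_n}(\lceil\eta n\rceil)\to0$ for every $\eta>0$. It also implies $J_\epsilon(\ell)\le C/\ell^2$ when $\epsilon\ell\le1$.

\subsection{Sufficiency}
We say that $[x,x']$ is \emph{crossed} during a time interval if, for some path $\pi$ and integer times $s<t$ in that interval, $\pi(s)\le x$ and $\pi(t)\ge x'$. Let $a(\ell,v)$ be the probability that $[0,\ell]$ is crossed during $[0,v]$. Let $R_v^*=\max_{t\le v}R_{0,t}(0)$.

\begin{lemma}\label{lem:rec}
For all positive integers $\ell,u,v$,
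\begin{align}
a(3\ell,v)&\le a(\ell,v)^2+vJ_\epsilon(\ell),\label{eq:square}\\
a(2\ell,72u)&\le72\big[a(\ell,2u)+\rho_uE(R^*_{72u}-\ell)^+\big].\label{eq:extend}
\end{align}
If $\ell\ge4\lambda\sqrt v$ and $\epsilon^2v\le1$, then
\begin{equation}\label{eq:star}
E(R^*_v-\ell)^+\le C(v/\ell+\epsilon v).
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be the first time by which $[0,\ell]$ has been crossed. It is a stopping time. Suppose that $[0,3\ell]$ is crossed during $[0,v]$ and that no edge jumps over $[\ell,2\ell]$ in that period. The crossing path then visits $[\ell,2\ell)$ at some time not before $T$. So $T\le v$, and $[2\ell,3\ell]$ is crossed during $[T,T+v]$. The layers and marks from time $T$ on are independent of the past, which gives \eqref{eq:square}.

For \eqref{eq:extend}, let $\pi(s)\le0$ and $\pi(t)\ge2\ell$, with $ju\le s<(j+1)u$ and $0\le j<72$. If $\pi$ reaches $\ell$ during $[s,(j+2)u]$, then $[0,\ell]$ is crossed during $[ju,(j+2)u]$. Otherwise $x=\pi((j+2)u)$ is less than $\ell$ and belongs to $\xi_{(j+1)u,(j+2)u}(\Z)$, and some path from $(x,(j+2)u)$ reaches $2\ell$ within $72u$ steps. By independence, this has probability at most
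\[
\rho_u\sum_{x<\ell}P(R^*_{72u}\ge2\ell-x)=\rho_uE(R^*_{72u}-\ell)^+.
\]

For \eqref{eq:star}, follow the basic path from the front at the first time the front reaches $y$. By Chebyshev's inequality, $P(R_v^*\ge y)\le2P(R_{0,v}(0)\ge y-2\lambda\sqrt v)$. Integrating over $y>\ell$ and using \eqref{eq:crude},
\[
E(R_v^*-\ell)^+\le2E(R_{0,v}(0)-\ell/2)^+\le2E(\Phi_{0,v}(0)-\ell/2)^++C\epsilon v\le\frac{\lambda^2v}{\ell}+C\epsilon v.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:tight}
For $\epsilon=\epsilon_n$ and every $\eta>0$,
\begin{equation}\label{eq:cross}
\limsup_{n\to\infty}a(\lceil\eta n\rceil,\lceil\delta n^2\rceil)=o(\delta)\qquad\text{as }\delta\downarrow0.
\end{equation}
Consequently $(\cX_n)$ is tight.
\end{proposition}

\begin{proof}
Let $\Lambda\ge\max(12\lambda,10)$ be an even integer. Put $\ell_k=\Lambda6^k$, $u_k=36^k$ and $A_k=a(\ell_k,2u_k)$. By \eqref{eq:extend} and \eqref{eq:square},
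\[
A_{k+1}\le72\big[A_k^2+2u_kJ_\epsilon(\ell_k)+\rho_{u_k}E(R^*_{72u_k}-3\ell_k)^+\big].
\]
Suppose that $\epsilon\ell_k\le1$. Then $u_kJ_\epsilon(\ell_k)\le C/\Lambda^2$. By Lemma \ref{lem:dens}(b), $\rho_{u_k}\le C6^{-k}$. By \eqref{eq:star}, $E(R^*_{72u_k}-3\ell_k)^+\le C6^k/\Lambda$. Hence
\[
A_{k+1}\le72A_k^2+C/\Lambda,
\]
with $C$ independent of $\Lambda$, $k$ and $\epsilon$. A path crossing $[0,\Lambda]$ in two steps jumps over one of its halves, so $A_0\le4J_\epsilon(\Lambda/2)\le C/\Lambda$. Fix $\Lambda$ so that $C/\Lambda\le1/288$. By induction, $A_k\le1/144$ whenever $\epsilon\ell_k\le1$.

Let $k=k(n)$ be the least integer with $2u_k\ge\delta n^2$. For large $n$ we have $\sqrt{\delta/2}\,n\le6^k\le5\sqrt\delta\,n$. If $\delta$ is small, then $\epsilon_n\ell_k\le1$ for large $n$, and so $A_k\le1/2$. Moreover $u_kJ_{\epsilon_n}(\ell_k)\to0$. Applying \eqref{eq:square} $j$ times,
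\[
\limsup_{n\to\infty}a(3^j\ell_k,2u_k)\le2^{-2^j}.
\]
Take the largest $j$ with $5\Lambda3^j\sqrt\delta\le\eta$. Then $2^j$ grows like a negative power of $\delta$, and \eqref{eq:cross} follows.

By (M) and the Borel-Cantelli lemma, only finitely many edges of a given layer meet a given bounded interval. So each $\cX_n$ is a.s.\ compact. On the event in \eqref{eq:AA}, one of finitely many rescaled intervals, depending only on $\eta$, is crossed in one direction or the other during one of $O(T/\delta)$ windows of rescaled length $3\delta$. So \eqref{eq:cross} and its mirror image imply \eqref{eq:AA}.
\end{proof}

\subsection{Necessity}\label{sec:nec}
In this subsection we assume nothing about the layer or about $(\epsilon_n)$.

\begin{proposition}\label{prop:nec}
If $(\cX_n)$ is tight, then $E\zeta=0$, $E\zeta^2<\infty$, $n^2J_{\epsilon_n}(n)\to0$, and
\[
\sup_{K>0}\,\limsup_{n\to\infty}\,n\epsilon_nE[K\wedge\diam F(0)]<\infty.
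\]
\end{proposition}

\begin{proof}
By \eqref{eq:AA}, the probability that an edge of one of the first $n^2$ layers jumps over $[0,n]$ tends to $0$. The layers are independent, so $n^2J_{\epsilon_n}(n)\to0$.

Again by \eqref{eq:AA}, for each $\theta>0$ there is $\delta>0$ with the following property for large $n$. With probability at least $1-\theta$, all paths from the origin stay in $[-n,n]$ for $T=\lfloor\delta n^2\rfloor$ steps. In particular, the variables $\Phi_{0,N}(0)/\sqrt N$ are tight.

It is classical that this forces $E\zeta^2<\infty$. Indeed, let $S_N$ be the symmetrized walk, and let $\sigma_K^2$ be the variance of its step truncated at level $K$. Symmetry and the central limit theorem give $\liminf_NP(S_N\ge x\sqrt N)\ge\frac12P(\sigma_KZ\ge x)$ for $x>0$, with $Z$ standard normal. So $\sigma_K$ is bounded. The law of large numbers then gives $E\zeta=0$.

Take $\theta=1/4$, and consider the path from the origin that always uses the rightmost edge. Its position at time $T$ is $S+V$, where $S$ has the law of $\Phi_{0,T}(0)$, and $V$ is a sum of $T$ independent copies of $1_{\{\text{marked}\}}(\max F(0)-f(0))$. Hence $P(V\le2n)\ge1/2$. With its terms truncated at $K$, the sum $V$ has mean
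\[
\mu_n=T\epsilon_nE[K\wedge(\max F(0)-f(0))]
\]
and variance at most $K\mu_n$. By Chebyshev's inequality, $\mu_n\le4n$ for large $n$. The same holds for $f(0)-\min F(0)$, and $\delta$ does not depend on $K$.
\end{proof}

\section{Convergence of the finite-dimensional distributions}\label{sec:fdd}

Let $b_\pm=\fb\gamma_\pm$. For $z=(x,s)\in\R^2$ and $t\ge s$, put
\[
r_z^n(t)=\frac1nR_{\lfloor sn^2\rfloor,\lfloor tn^2\rfloor}(\lfloor xn\rfloor),\qquad l_z^n(t)=\frac1nL_{\lfloor sn^2\rfloor,\lfloor tn^2\rfloor}(\lfloor xn\rfloor).
\]
For $s<u$, let $\Xi^n_{s,u}=n^{-1}\xi_{\lfloor sn^2\rfloor,\lfloor un^2\rfloor}(\Z)$.

\subsection{One front}

\begin{lemma}\label{lem:front}
Fix $z=(x,s)$. For each $n$ there are $\cF_k$-measurable sites $y_k$, $k\ge\lfloor sn^2\rfloor$, with the following property. Put
\[
M^n(t)=\frac1n\sum_{\lfloor sn^2\rfloor\le k<\lfloor tn^2\rfloor}(f_k(y_k)-y_k).
\]
Then, locally uniformly in $t\ge s$ and in probability,
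\[
r_z^n(t)-x-M^n(t)-b_+(t-s)\to0\qquad\text{and}\qquad r^n_z(t)-y_{\lfloor tn^2\rfloor}/n\to0.
\]
The same holds for $l^n_z$, with $-b_-$ in place of $b_+$.
\end{lemma}

\begin{proof}
Take $z=(0,0)$ and write $R_k=R_{0,k}(0)$. Given a block length $v$, put $y_k=\Phi_{jv,k}(R_{jv})$ for $jv\le k<(j+1)v$. The $k$-th increment of $M_k=\sum_{i<k}(f_i(y_i)-y_i)$ is a copy of $\zeta$ independent of $\cF_k$. So $M^n$ converges to a Brownian motion, for any choice of $v=v_n$.

Let $Q_j=R_{jv}-M_{jv}$. By \eqref{eq:block}, applied at $(R_{jv},jv)$, we have $Q_{j+1}-Q_j\ge\kappa_j$, where the $\kappa_j$ are IID copies of $\kappa$. For fixed $v$ and $t$, the law of large numbers gives
\[
\frac1n\sum_{j<\lfloor tn^2/v\rfloor}\kappa_j\to\fb\bar\gamma(v)t\qquad\text{in probability.}
\]
Choose $v=v_n\le n$ tending to infinity so slowly that this sum tends to $b_+t$ for every rational $t\geq0$. By Proposition \ref{prop:drift}, $EQ_{\lfloor tn^2/v\rfloor}/n\to b_+t$. Since $Q$ is nonnegative and dominates the sum, it follows that $Q_{\lfloor tn^2/v\rfloor}/n\to b_+t$ in probability. The convergence is locally uniform because $Q$ is nondecreasing.

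This proves the lemma at the times $jv$. Inside a block, $R_k\ge y_k=R_{jv}+M_k-M_{jv}$, and $M_k-M_{jv}=o(n)$ uniformly over the first $O(n^2)$ steps. Finally, the values $R_{jv}/n$ are bounded in probability over that period. If $R_k\ge R_{jv}+3\eta n$ in some block, then one of boundedly many fixed intervals of length $\eta n$ is crossed within $n$ steps. By \eqref{eq:cross}, the probability of this tends to $0$.
\end{proof}

\subsection{The coupling}
Fix rationals $s<u<t$ and $x$, and an integer $K>|x|$. The set $\Xi^n_{s,u}$ is independent of the fronts started at time $u$. By Lemma \ref{lem:dens}(b), it has a bounded mean number of points in $[-K,K]$. So Proposition \ref{prop:drift} shows that the variable
\begin{equation}\label{eq:err}
\sum_{y\in\Xi^n_{s,u}\cap[-K,x]}\big(r^n_{(y,u)}(t)-r^n_{(x,u)}(t)\big)^++\sum_{y\in\Xi^n_{s,u}\cap[x,K]}\big(r^n_{(x,u)}(t)-r^n_{(y,u)}(t)\big)^+
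\end{equation}
tends to $0$ in mean. The same holds with $l$ in place of $r$.

The sets $\cX_n$ are tight by Proposition \ref{prop:tight}, and the fronts are tight by Lemma \ref{lem:front}. The sets $\Xi^n_{s,u}$, viewed as counting measures, are vaguely tight. Starting from any subsequence, we pass to a further one and use Skorohod's representation theorem. We may then realize the networks on one probability space so that, almost surely:
\begin{itemize}
\item $\cX_n\to\cX$ in $\mathcal H$;
\item $l^n_z\to l_z$ and $r^n_z\to r_z$ locally uniformly, for all $z\in\Q^2$;
\item $\Xi^n_{s,u}\to\Xi_{s,u}$ vaguely, for all rationals $s<u$;
\item all the variables \eqref{eq:err}, and their analogues for $l$, tend to $0$.
\end{itemize}
We identify the integer-valued measure $\Xi_{s,u}$ with its support. Its intensity is bounded by a multiple of Lebesgue measure, and it is independent of $(l_{(y,u)},r_{(y,u)})_{y\in\Q}$.

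If $y_n\in\Xi^n_{s,u}$ and $y_n\to y\in\R$, then $y\in\Xi_{s,u}$. Moreover, for all rationals $t>u$ and $x<y<x'$,
\begin{equation}\label{eq:order}
\begin{aligned}
r_{(x,u)}(t)&\le\liminf_nr^n_{(y_n,u)}(t)\le\limsup_nr^n_{(y_n,u)}(t)\le r_{(x',u)}(t),\\
l_{(x,u)}(t)&\le\liminf_nl^n_{(y_n,u)}(t)\le\limsup_nl^n_{(y_n,u)}(t)\le l_{(x',u)}(t).
\end{aligned}
\end{equation}
This replaces the non-crossing property.

\subsection{Several fronts}

\begin{proposition}\label{prop:fdd}
The family $(l_z,r_z)_{z\in\Q^2}$ is a system of left-right coalescing Brownian motions with parameters $\lambda,b_-,b_+$.
\end{proposition}

\begin{proof}
We check the three conditions of Lemma \ref{lem:mart} for finitely many of these paths. For the $i$-th path, let $M^n_i$ and $y_k^i$ be given by Lemma \ref{lem:front}. The increments of $M^n_i$ are independent of the past of the whole network. So the limits $M_i$ are Brownian motions in a common filtration, and condition (i) holds.

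After both paths have started, $M^n_iM^n_j-C^n_{ij}$ is a martingale, where
\[
C^n_{ij}(t)=\frac1{n^2}\sum_{k<\lfloor tn^2\rfloor}c(y^i_k-y^j_k).
\]
Here $c$ is defined in \eqref{eq:cov}, and the sum begins at the later starting time. Since $|c|\le\lambda^2$, the processes $C^n_{ij}$ are tight with Lipschitz limits $C_{ij}$, and we may include them in the coupling and in the filtration. For fixed $t$ the variables $M^n_i(t)^2$ are uniformly integrable, because their means converge to the mean of their limit. Therefore $C_{ij}=\langle M_i,M_j\rangle$. By \eqref{eq:cov}, $C_{ij}$ is constant on each interval on which the two limit paths differ. This is condition (ii).

Let $z=(x_0,s)\in\Q^2$ and let $s<u<t$ be rational. Then $r_z^n(t)$ is the maximum of $r^n_{(y,u)}(t)$ over a subset of $\Xi^n_{s,u}$ whose least and greatest elements are $l^n_z(u)$ and $r^n_z(u)$. So \eqref{eq:order} gives, for rational $x$,
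\[
r_z(u)<x\ \Rightarrow\ r_z(t)\le r_{(x,u)}(t),\qquad r_z(u)>x\ \Rightarrow\ r_z(t)\ge r_{(x,u)}(t).
\]
The same implications hold for $l$. Since also $l_{(x,u)}\le r_{(x,u)}$, condition (iii) follows at rational times, and then at all times by continuity.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and its corollaries}\label{sec:proof}

We keep the coupling of Section \ref{sec:fdd}. Let $\cN$ be the Brownian Net built from $(l_z,r_z)_{z\in\Q^2}$, with dual paths $\hat l_z$ and $\hat r_z$. We will show that $\cX=\cN$ almost surely.

\subsection{Two lemmas on the limit}

\begin{lemma}\label{lem:limit}
Almost surely, the following holds for all $\pi\in\cX$ and all rationals $\sigma_\pi<s<u<t$ and $x<\pi(u)<x'$.
\begin{itemize}
\item[(a)] $\pi(u)\in\Xi_{s,u}$ and $l_{(x,u)}(t)\le\pi(t)\le r_{(x',u)}(t)$.
\item[(b)] There are $\pi^+,\pi^-\in\cX$, equal to $\pi$ up to time $u$, such that $\pi^+(t)\ge r_{(x,u)}(t)$ and $\pi^-(t)\le l_{(x',u)}(t)$.
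\end{itemize}
\end{lemma}

\begin{proof}
Take rescaled network paths $\pi_n\to\pi$, and put $y_n=\pi_n(\lfloor un^2\rfloor/n^2)$. Then $y_n\in\Xi^n_{s,u}$ for large $n$, and $y_n\to\pi(u)$. At time $\lfloor tn^2\rfloor/n^2$, the path $\pi_n$ lies between $l^n_{(y_n,u)}(t)$ and $r^n_{(y_n,u)}(t)$. So (a) follows from \eqref{eq:order}.

For (b), continue $\pi_n$ from $y_n$ by a network path that is at $r^n_{(y_n,u)}(t)$ at time $\lfloor tn^2\rfloor/n^2$. Since $\cX_n\to\cX$ in $\mathcal H$, a subsequence of the new paths converges to some $\pi^+\in\cX$, and \eqref{eq:order} applies again. The construction of $\pi^-$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:dual}
Almost surely, the following holds for all rationals $s<u\le t$ and $x<x'$.
\begin{itemize}
\item[(a)] Neither $\hat r_{(x,t)}(u)$ nor $\hat l_{(x,t)}(u)$ belongs to $\Xi_{s,u}$.
\item[(b)] If $T=\sup\{w<t:\hat r_{(x,t)}(w)=\hat l_{(x',t)}(w)\}$ is finite, then these two dual paths coincide at rational times less than $T$ and arbitrarily close to $T$.
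\end{itemize}
\end{lemma}

\begin{proof}
(a) For $u<t$, (N1) gives $\hat r_{(x,t)}(u)=\sup\{y\in\Q:r_{(y,u)}(t)<x\}$ a.s. For $u=t$ the point is deterministic. In both cases it is independent of $\Xi_{s,u}$, whose intensity has no atoms. The same argument applies to $\hat l$.

(b) By Proposition \ref{prop:fdd} and \eqref{eq:N}, a left-right pair started together satisfies, for $0<h\le1$,
\[
P\big(l_{(0,0)}(h)\neq r_{(0,0)}(h)\big)\le\liminf_nP\big(|\xi_{0,\lfloor hn^2\rfloor}(\{0\})|\ge2\big)\le C'\sqrt h,
\]
where $C'$ does not depend on $h$. By (N1), the two dual paths form a left-right pair in reversed time. Let $w_k$ be the largest point of $2^{-k}\Z$ that is less than $T$. By the strong Markov property at $T$, the probability that $T$ is finite and the paths differ at $w_k$ is at most $C'2^{-k/2}$. The Borel-Cantelli lemma finishes the proof.
\end{proof}

\subsection{The inclusion $\cX\subset\cN$}
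Let $\pi\in\cX$, and let $t>\sigma_\pi$ and $x<\pi(t)<x'$ be rational. Write $\hat r=\hat r_{(x,t)}$ and $\hat l=\hat l_{(x',t)}$. We verify \eqref{eq:W}.

Suppose that $\pi<\hat r$ somewhere in $(\sigma_\pi,t)$. By continuity, there are rationals $u\in(\sigma_\pi,t)$ and $y$ with $-\infty<\pi(u)<y<\hat r(u)$. Lemma \ref{lem:limit}(a) and (N1) then give $\pi(t)\le r_{(y,u)}(t)\le\hat r(t)=x$, a contradiction. So $\hat r\le\pi$ on $(\sigma_\pi,t]$, and similarly $\pi\le\hat l$.

By Lemmas \ref{lem:limit}(a) and \ref{lem:dual}(a), both inequalities are strict at rational times. Thus $\hat r$ and $\hat l$ differ at every rational time in $(\sigma_\pi,t]$. By Lemma \ref{lem:dual}(b), they do not meet in $(\sigma_\pi,t]$ at all. Hence $\pi\in\cN$ by Lemma \ref{lem:wedge}.

\subsection{The inclusion $\cN\subset\cX$}
We adapt the steering argument used in \cite{ss} to prove the wedge characterization. Since $\cX$ is closed, it suffices to show that every $\pi\in\cN^\circ$ is in $\cX$.

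Fix $\eta>0$ and rationals $\sigma_\pi<u_0<t_1<\dots<t_q$. Choose rationals $x_i<\pi(t_i)<x_i'$ with $x_i'-x_i<\eta$. Put $\hat r_i=\hat r_{(x_i,t_i)}$ and $\hat l_i=\hat l_{(x_i',t_i)}$. We first claim that
\begin{equation}\label{eq:trap}
\hat r_i<\hat l_j\quad\text{on }[u_0,t_i\wedge t_j]\qquad\text{for all }i,j.
\end{equation}
Let $t=t_i\wedge t_j$. By \eqref{eq:W}, $\hat r_i(t)\le\pi(t)\le\hat l_j(t)$. By (N2), $\pi(t)$ is a limit of fronts started at some rational time $s<t$, so it lies in $\Xi_{s,t}$. Both inequalities are therefore strict, by Lemma \ref{lem:dual}(a). Choose rationals $\hat r_i(t)<x<\pi(t)<x'<\hat l_j(t)$. Then $\hat r_i\le\hat r_{(x,t)}<\hat l_{(x',t)}\le\hat l_j$ on $[u_0,t]$, which proves \eqref{eq:trap}.

Choose $\alpha>0$ such that $\hat l_j-\hat r_i\ge6\alpha$ in \eqref{eq:trap}. The graphs of these dual paths on $[u_0,t_q]$ lie in a bounded rectangle. Since $\cX$ is compact, there is $\delta>0$ with the following property. During a time interval of length $\delta$, each of the dual paths moves by less than $\alpha$, and so does each path of $\cX$ that begins the interval in the rectangle. Take rational times $u_0<u_1<\dots<u_N=t_q$, with mesh at most $\delta$, that include all the $t_i$. We construct paths $\pi_1,\dots,\pi_N\in\cX$, starting at time $u_0$, such that
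\begin{equation}\label{eq:steer}
\hat r_i(u_k)<\pi_k(u_k)<\hat l_i(u_k)\qquad\text{whenever }t_i\ge u_k,
\end{equation}
and such that $\pi_{k+1}$ agrees with $\pi_k$ up to time $u_k$.

The set $\cX$ contains a path from every point of $\Q^2$. Let $\pi_1$ start at time $u_0$ from a rational point of $(\max_i\hat r_i(u_0)+2\alpha,\ \min_i\hat l_i(u_0)-2\alpha)$. Then \eqref{eq:steer} holds for $k=1$.

Suppose that $\pi_k$ has been built, and consider only the indices with $t_i\ge u_{k+1}$. The point $\pi_k(u_k)$ lies in the interval $(\max_i\hat r_i(u_k),\ \min_i\hat l_i(u_k))$, whose length is at least $6\alpha$. By symmetry we may assume that it is at distance at least $3\alpha$ from the right end. Choose a rational $x$ between $\max_i\hat r_i(u_k)$ and $\pi_k(u_k)$. Lemma \ref{lem:limit}(b) provides $\pi_{k+1}\in\cX$, equal to $\pi_k$ up to time $u_k$, with
\[
\pi_{k+1}(u_{k+1})\ge r_{(x,u_k)}(u_{k+1})\ge\max_i\hat r_i(u_{k+1}).
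\]
By the choice of $\delta$, we also have $\pi_{k+1}(u_{k+1})<\min_i\hat l_i(u_{k+1})$. Lemmas \ref{lem:limit}(a) and \ref{lem:dual}(a) exclude equality with any $\hat r_i(u_{k+1})$. This proves \eqref{eq:steer} for $k+1$.

The final path $\pi_N\in\cX$ starts at time $u_0$ and satisfies $|\pi_N(t_i)-\pi(t_i)|<\eta$ for all $i$. Now let $\eta\downarrow0$ and $u_0\downarrow\sigma_\pi$, and let the $t_i$ exhaust the rationals greater than $\sigma_\pi$. By compactness, a subsequence of these paths converges in $\cX$. The limit starts at $\sigma_\pi$ and agrees with $\pi$ at all later rational times. Hence $\pi\in\cX$.

\subsection{Conclusion}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that (b) holds and $n\epsilon_n\to\fb\in[0,\infty)$. We have shown that every subsequence of $(\cX_n)$ has a further subsequence converging in law to $\cN_{\lambda;\fb\gamma_-,\fb\gamma_+}$. This proves that (b) implies (c), identifies the limit, and covers the case $\fb=0$. Clearly (c) implies (a).

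If (a) holds and $\fb\in(0,\infty)$, then Proposition \ref{prop:nec} gives (M). Together with \eqref{eq:sub}, it also gives (J). The last assertion of the theorem follows from the last bound of Proposition \ref{prop:nec}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dnb}]
Necessity follows from Proposition \ref{prop:nec}. Assume that $E\varrho^2<\infty$. The sequence $(\zeta_x)$ is a factor of the product of a mixing sequence and an IID sequence, so (A1) holds.

Let $\nu(j)$ be the probability that $0$ and $j$ are consecutive open sites. For $k\ge1$, stationarity shows that $P(\zeta=k)$ and $P(\zeta=-k)$ both equal $\frac12\nu(2k)+\sum_{j>2k}\nu(j)$. So $E\zeta=0$, and (M) holds because $\diam F(0)\le2\varrho$.

If $x<x'$, then $\max F(x)\le\min F(x')$. Hence an edge can jump over $[0,\ell]$ only if an edge of length at least $\ell$ is available at $0$ or at $\ell$. This gives $J_\epsilon(\ell)\le2P(\varrho\ge\ell)=o(\ell^{-2})$, which is (J).

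For $d>0$, the difference $D$ of two basic paths is a nonnegative integer-valued martingale, so it is eventually constant. It can remain at $y>0$ only if $\zeta_y=\zeta_0$ a.s. In that case $\zeta_{jy}=\zeta_0$ for all $j$, which contradicts (A1) because $\zeta$ is not constant. So (A2) holds.

Finally, $\Phi_{1,u}$ is nondecreasing, so $\gamma_+=E[\max F(0)-f(0)]=E[\varrho;\,|F(0)|=2]$. The same holds for $\gamma_-$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:cross} and \ref{cor:iid}]
For any layer, a union bound gives
\[
J_\epsilon(\ell)\le2\sum_{j\ge\ell}\Big[P(|\zeta|\ge j)+\epsilon P\Big(\max_{y\in F(0)}|y|\ge j\Big)\Big].
\]
So \eqref{eq:tails} implies (J), and together with $E\zeta=0$ it implies (M).

In Corollary \ref{cor:iid}, (A1) is trivial. Condition (A2) holds because the difference of two basic paths is an irreducible random walk until it hits $0$. This proves sufficiency.

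In Corollary \ref{cor:cross}, (A1) holds because the layer is a factor of an IID sequence, and $E\zeta=0$ by reflection symmetry. Except on an event of exponentially small probability, $[-\ell,\ell]$ contains at least $p\ell$ open sites. So the tail conditions on $k$ and $\mathcal K$ imply \eqref{eq:tails}. For (A2), let $d>0$ and pick $j$ with $P(k=j)>0$. With positive probability, the sites $0$ and $d$ both have $k=j$, and the open sites of the next row in $[-2d-j,2d+j]$ are exactly $d,\dots,d+j-1$. Then $f(0)=f(d)=d+j-1$.

For necessity, \eqref{eq:AA} implies that, with probability tending to one, no edge of length at least $n$ leaves any of the $n^3$ sites of $[0,n)\times[0,n^2)$. In Corollary \ref{cor:iid} these sites behave independently, so
\[
n^3P(|\zeta|\ge n)\to0\qquad\text{and}\qquad n^3\epsilon_nP\Big(\max_{y\in F(0)}|y|\ge n\Big)\to0.
\]
This is \eqref{eq:tails}, and Proposition \ref{prop:nec} gives $E\zeta=0$. In Corollary \ref{cor:cross}, the ranks are independent and an open site of rank $j$ is at distance at least $(j-1)/2$, so the same argument applies. The statement on the Brownian Web is the case $F(x)=\{f(x)\}$.
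\end{proof}

\appendix

\section{A martingale characterization of left-right Brownian motions}

Martingale descriptions of sticky Brownian motions go back to Howitt and Warren \cite{hw}. We prove the version used in Section \ref{sec:fdd} by the time change of \cite[Lemma 2.2]{ss}.

\begin{lemma}\label{lem:mart}
Let $\pi_1,\dots,\pi_k$ be continuous processes, adapted to a common filtration and started from deterministic space-time points. Each has type l or r. Suppose that:
\begin{itemize}
\item[(i)] $\pi_i(t)+b_-t$ for type l, or $\pi_i(t)-b_+t$ for type r, is a martingale with quadratic variation $\lambda^2dt$;
\item[(ii)] $\langle\pi_i,\pi_j\rangle$ is constant on every interval on which $\pi_i\ne\pi_j$;
\item[(iii)] unless $\pi_i$ has type r and $\pi_j$ has type l, the inequality $\pi_i(u)<\pi_j(u)$ implies $\pi_i\le\pi_j$ on $[u,\infty)$.
\end{itemize}
Then $\pi_1,\dots,\pi_k$ are left-right coalescing Brownian motions.
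\end{lemma}

\begin{proof}
For a pair as in (iii), $D=\pi_j-\pi_i$ is a submartingale. Let $\tau$ be the first time at which $D\ge0$, and let $\tau'=\inf\{t\ge\tau:D_t>0\}$. If $\tau'>\tau$, then on $[\tau,\tau']$ the process $-D$ is a nonnegative supermartingale started at $0$, so it vanishes. After $\tau'$ we have $D\ge0$ by (iii). Thus (iii) also holds when $\pi_i(u)=\pi_j(u)$. In particular, paths of the same type coalesce when they meet. If $b:=b_-+b_+=0$, then all differences are martingales and all paths coalesce when they meet. In that case we regard all paths as having type l.

We follow the stages of the construction in \cite[Section 2.2]{ss}. At the start of a stage, identify paths that have coalesced. List the paths from left to right, putting an l-path before an r-path at the same position. Each l-path immediately followed by an r-path forms a group of two, and every other path forms a group of one. Different groups then occupy disjoint closed intervals. The stage ends when two groups touch or a new path starts. Each contact either merges two paths or moves an r-path to the right of an l-path for good, so there are finitely many stages. It suffices to show that during a stage the groups are independent, and that the groups of two solve \eqref{eq:lr}.

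Consider a group $l\le r$ with martingale parts $M^l$ and $M^r$, and count time from the start of the stage. By the occupation times formula, $\int1_{\{l=r\}}d\langle M^r-M^l\rangle=0$. Hence $\int1_{\{l=r\}}dM^l=\int1_{\{l=r\}}dM^r$. Let $S_t$ be the time spent together and $T_t=t-S_t$. The martingales
\[
\int1_{\{l<r\}}dM^l,\qquad\int1_{\{l<r\}}dM^r,\qquad\int1_{\{l=r\}}dM^l
\]
have brackets $\lambda^2T$, $\lambda^2T$ and $\lambda^2S$.

Take these martingales for all groups of two, together with the martingale parts of all groups of one, and stop them at the end of the stage. By (ii) they are pairwise orthogonal. By Knight's theorem \cite[Chapter V, Section 1]{ry}, on an extension of the probability space they are time changes of independent Brownian motions, which are independent of the past. For our group this gives
\[
l_t=l_0+B^l_{T_t}+B^s_{S_t}-b_-t,\qquad r_t=r_0+B^r_{T_t}+B^s_{S_t}+b_+t.
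\]
The difference $r-l$ is nonnegative, and $S$ increases only when it vanishes. By Skorohod's reflection lemma,
\[
bS_t=\sup_{v\le T_t}\big(r_0-l_0+B^r_v-B^l_v+bv\big)^-.
\]
Together with $S_t+T_t=t$, this determines $S$, $T$, $l$ and $r$ as functions of $(B^l,B^r,B^s)$. The resulting pair is the solution of \eqref{eq:lr}, by \cite[Lemma 2.2]{ss}. Different groups use independent Brownian motions, which completes the proof.
\end{proof}

\end{document}
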